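# Complete segregation in the evolutionary minority game

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the genetic model, in which $N$ agents try to be in the minority. Each follows a common prediction with its own probability $p$, and changes $p$ by a random step of range $R$ when its score drops below $d$. Simulations show a U-shaped distribution of $p$ that appears independent of the parameters. We prove, without a mean-field approximation, that segregation becomes complete when $N\to\infty$ and $R\sqrt N\to0$: the long-run distribution tends to two equal point masses at $p=0$ and $p=1$. This holds for every $d$, every memory length and every initial state. For sufficiently large $|d|$ it is enough that $N\to\infty$ and $R\to0$. If $R\le N^{-\alpha}$ with $\alpha>1/2$, the mean difference between the two attendances is $O(\sqrt{N/\ln N})$.

## I. Introduction

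A population competing for a scarce resource can organize itself even when its members see nothing but a public record of past outcomes. Arthur's bar problem [1] and the minority game of Challet and Zhang [2] are the standard examples. In the latter, agents choose repeatedly between two rooms, and those in the emptier room win.

Johnson, Hui, Jonson and Lo [3] added evolution by giving each agent a mutable "gene" $p$. Their simulations showed that the gene distribution $P(p)$ and the lifespan $L(p)$ peak at $p=0$ and $p=1$, and that the mean lifespan is proportional to $|d|\sqrt N$. Hui, Lo and Johnson [4] studied this segregation numerically and found $P(p)$ insensitive to all the parameters, including $N$ and $R$.

Several theories followed. D'Hulst and Rodgers [5] related $P(p)$ to $L(p)$, and Burgos and Ceva [6] showed that the memory can be dropped. Lo, Hui and Johnson [7] isolated an agent's impact on its own chance of winning and built a mean-field theory on it. Hod and Nakar [8] found clustering when fines exceed prizes, which Chen, Wang and Yuan [9] explained by an adiabatic approximation. The importance of small mutations and reflecting boundaries was stressed in Ref. [10].

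These accounts of $P(p)$ rest on simulations or on averaging out the feedback between genes and outcomes. We know of no proof of segregation in the interacting model. Moreover, the mean-field form $P(p)\propto1/[p(1-p)]$ implied by Refs. [4,7] cannot be normalized. It leaves open whether fluctuations cut off the peaks or the peaks absorb the whole population.

Here we prove that the peaks absorb the population in the limit of many agents and small mutations, under the conditions stated above. Section II sets up the model. Section III states and proves the result, and Sec. IV discusses its scope.

## II. The genetic model

Let $N\ge3$ be odd. At each turn a common register, indexed by the last $m$ outcomes, predicts the winning room. Agent $i$ follows the prediction with probability $p_i$, independently of the others. Winners gain a point and losers lose one.

An agent whose score falls below the negative integer $d$ is *modified* [3,4]. Its score returns to zero, and its gene is redrawn uniformly from the interval of width $R$ centred on $p_i$, with reflection at $0$ and $1$. We take $0<R\le1$. The period between modifications is a *life*.

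Put $x_i=2p_i-1$. Let $\sigma_i=1$ if agent $i$ follows the prediction and $\sigma_i=-1$ otherwise, and define
$$A=\sum_i\sigma_i,\qquad \eta=\operatorname{sgn}A,\qquad \ell_i=\sigma_i\eta .$$
Agent $i$ loses $\ell_i$ points. The prediction itself does not appear, so $m$ plays no role (cf. Ref. [6]).

Let $D=|d|+1$, and let $S_i\ge1$ be the score plus $D$. When $S_i$ reaches $0$ it is reset to $D$. The gene $x$ then becomes $x'$, the reflection of $x+\xi$ at the walls $\pm1$, where $\xi$ is uniform on $[-R,R]$. The successive genes $X_i(0),X_i(1),\dots$ of an agent thus form a reflected random walk, and the game decides only when the steps are taken. This walk is reversible for the uniform law and satisfies Doeblin's condition.

Time $t$ is the moment just before turn $t$. Let $k_i(t)$ count the modifications of agent $i$ before time $t$, and put $K=\sum_ik_i(n)$. Since $\sum_i\ell_i=|A|\ge1$,
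$$n\le\sum_{t<n}|A(t)|\le DK+\sum_iS_i(0).\tag{1}$$

For an interval $\Lambda\subset[0,1]$, let $P_n(\Lambda)$ be the fraction of pairs $(i,t)$, $t<n$, with $p_i(t)\in\Lambda$. Let $F_n(\Lambda)$ count the modifications that discard a gene in $\Lambda$. The mean lifespan in $\Lambda$ is $L_n(\Lambda)=NnP_n(\Lambda)/F_n(\Lambda)$.

## III. Results

**Theorem.** *There are absolute constants $C,\Gamma_0$ and a finite function $d_0(N,R)$ with the following property. Let either*

*(i) $\Gamma=\min\{N,\,1/(NR^2)\}$, with $d$ arbitrary; or*

*(ii) $\Gamma=\min\{N,\,1/R^2\}$, with $|d|\ge d_0(N,R)$.*

*If $\Gamma\ge\Gamma_0$, then for every $m$, every initial state and every $0<\varepsilon<1/2$, almost surely*
$$\limsup_{n\to\infty}P_n([\varepsilon,1-\varepsilon])\le\frac{C}{\sqrt{\varepsilon\ln\Gamma}},\tag{2}$$
$$\limsup_{n\to\infty}\frac1n\sum_{t<n}|A(t)|\le C\sqrt{\frac N{\ln\Gamma}},\tag{3}$$
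$$\liminf_{n\to\infty}L_n([0,1])\ge\frac DC\sqrt{N\ln\Gamma}.\tag{4}$$
*As $\Gamma\to\infty$, every weak limit point of $P_n$ tends to $\frac12(\delta_0+\delta_1)$.*

Two consequences can be compared directly with Ref. [4]. By (1) and the ergodic theorem for the gene walk, $F_n(\Lambda)/K\to|\Lambda|$. Hence
$$\frac{L_n(\Lambda)}{L_n([0,1])}=(1+o(1))\frac{P_n(\Lambda)}{|\Lambda|},$$
which is the relation of Ref. [5]. By (2), cautious agents live for a vanishing fraction of the mean lifespan.

Every completed life after the first lasts at least $D$ turns, so (1) also gives $\liminf P_n(\Lambda)\ge|\Lambda|/N$. For $N=101$, the interval $[\frac14,\frac34]$ therefore has mass at least $1/202$, whatever $d$ and $R$ are. By (2), it has less mass for a sufficiently large population $N'$ when $R\le1/N'$. Thus $P(p)$ does depend on $N$, with the other parameters held fixed.

The idea of the proof is as follows. Genes are reflected at the two walls at nearly the same times. Two agents within distance $\delta$ of opposite walls almost always choose opposite rooms. Their combined loss rate is therefore proportional to $\delta$, whatever the outcomes are. Each dyadic range of $\delta$ then holds agents for a comparable time, and there are of order $\ln\Gamma$ such ranges.

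Below, $c$ and $C$ are positive absolute constants, $E_t$ is expectation given the past, and "osc" means maximum minus minimum.

### A. A single turn

Define
$$M=\sum_ix_i,\quad V=\sum_i(1-x_i^2),\quad T=(1+V)^{-1/2},\quad h=E_t\eta,\quad H(t)=\sum_{v<t}\eta(v).$$
Given the past, $A$ has mean $M$ and variance $V$.

**Lemma 1.**

*(a) $E_t[(\sigma_i-x_i)\eta]=(1-x_i^2)T_i$, with $0\le T_i\le CT$.*

*(b) $E_t|A|\ge\max\{|M|,\sqrt V/6\}$.*

*(c) If $M\ge\mu$ and $\mu$ exceeds an absolute constant, then $h\ge c\min\{1,\mu/\sqrt V\}$.*

*Proof.* The Berry–Esseen error for $A$ is at most $C/\sqrt V$, because $|\sigma_i-x_i|\le2$.

(a) Let $T_i$ be the probability that the other agents tie. In that event $\eta=\sigma_i$, and otherwise $\eta$ does not depend on $\sigma_i$. This gives the identity, which is Eq. (5) of Ref. [7]. The bound follows from $T_i\le1$ and the Berry–Esseen theorem for $A-\sigma_i$.

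(b) Jensen's inequality gives $E_t|A|\ge|M|$, and hence $E_t|A-M|\le2E_t|A|$. Since $E_t(A-M)^4\le3V^2+4V$, Hölder's inequality gives $E_t|A-M|\ge\sqrt{V/7}$ for $V\ge1$. For $V<1$, use $|A|\ge1$.

(c) If $V\le\mu^2/4$, Chebyshev's inequality gives $h\ge1/2$. Otherwise Berry–Esseen gives $h\ge(c\mu-C)/\sqrt V$. ∎

By (a) we can write
$$\ell_i=x_i\eta+(1-x_i^2)T_i+\max\{|x_i|,\tfrac12\}\,[Z_i(t+1)-Z_i(t)],\tag{5}$$
where $Z_i$ is a martingale with increments bounded by $6$.

### B. Time scales and reflections

Set
$$Q=D/R^2,\quad\gamma=\Gamma^{-1/20},\quad\mu=\gamma^4\sqrt N,\quad V_0=N/\ln\Gamma,\quad b=\lceil\gamma^3Q\rceil .$$
Taking $d_0\ge N$, we have in both cases
$$R\le\gamma^{10},\qquad Q\ge N\Gamma,\qquad\gamma^{-6}\le\mu\le\sqrt N .$$

Divide time into *blocks* of $b$ turns. Group the blocks into *rounds* of $\tau$ turns, with $Q\sqrt{V_0}\le\tau\le2Q\sqrt{V_0}$. Call a round *quiet* if $\operatorname{osc}Z_i\le b$ on it for every $i$. The maximal Azuma–Hoeffding inequality gives
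$$\Pr(\text{round not quiet})\le2Ne^{-c\sqrt N}.\tag{6}$$

We take $n$ to be a multiple of $\tau$. Terms $o(n)$ refer to fixed $N,d,R$ and are uniform in the initial state. A large constant $B$ will be chosen at the end, and $\Gamma_0$ is then taken large in terms of $B$. The constants $c,C$ do not depend on $B$.

A modification has mean step $E[x'-x]=-\operatorname{sgn}(x)\,r(x)$, where
$$r(x)=2E(|x+\xi|-1)_+=\frac{(R-1+|x|)_+^2}{2R}.$$
If $r(X_i(k))>0$, call the modification that discards $X_i(k)$ a *mark*. It has index $k$, weight $r(X_i(k))$, and the sign of $X_i(k)$. Let $W_\pm(I)$ be the total weight of the marks of each sign in a time interval $I$. Put $W(I)=W_+(I)+W_-(I)$ and $W=W[0,n)$.

The mean change of $1-x^2$ at a modification is at most $2r(x)$. Centring the gene steps therefore gives martingales $\mathcal M$ and $\mathcal V$ such that, for $I=[u,t)$,
$$M(t)-M(u)=W_-(I)-W_+(I)+\mathcal M(t)-\mathcal M(u),\tag{7}$$
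$$V(t)-V(u)\le2W(I)+\mathcal V(t)-\mathcal V(u).\tag{8}$$
Each modification contributes variance at most $4R^2$ to either martingale. If $K(I)$ counts the modifications in $I$, Doob's inequality gives
$$E\operatorname{osc}_I\mathcal M+E\operatorname{osc}_I\mathcal V\le C\sqrt{R^2EK(I)}\le C\Big(\mu+\frac{R^2EK(I)}\mu\Big).\tag{9}$$

The *scales* are the numbers $\delta_j=2^{-j}/B\ge\gamma$ with $j\ge1$. There are $\nu\ge c\ln\Gamma$ of them. For a scale $\delta$, put $J=\lceil\delta^2/R^2\rceil$. A mark $(i,k)$ is *$\delta$-regular* if $k\ge J$ and
$$\max_{k-J\le l\le k}\big(1-|X_i(l)|\big)\le B\delta,\qquad\sum_{l=k-J}^kr(X_i(l))\le B\delta .$$
We shall use two deterministic facts.

* **(R1)** The regular marks of one agent with indices among $J+1$ consecutive integers weigh at most $B\delta$ in total. To see this, apply the definition to the last of them.
* **(R2)** An agent has at most $b/D+1\le J/2$ modifications in a block.

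**Lemma 2.** *From any starting gene,*
$$E\sum_{l=0}^jr(X(l))\le CR\sqrt j\qquad(1\le j\le R^{-2}).\tag{10}$$
*Also $EW=R^2EK/6+o(n)$. For each scale, the irregular marks before time $n$ have expected weight at most $(C/B)EW+o(n)$.*

*Proof.* The reflected walk has the law of the free walk folded into $[-1,1]$. After $l\ge1$ steps the free walk has a unimodal density bounded by $C/(R\sqrt l)$. Hence $\Pr(1-|X(l)|<R)\le C(l^{-1/2}+R)$. Since $r\le R$, this gives (10).

In the stationary walk, $r$ has mean $R^2/6$. Given $X(k)$, the reversed path is again the same walk. If $1-|X(k)|<R$, Kolmogorov's inequality shows that the first regularity condition fails with probability at most $C/B^2$. By (10) and Markov's inequality, the second fails with probability at most $C/B$.

Now take any bounded function of $J+1$ consecutive genes and subtract its stationary mean. By the ergodic theorem and Doeblin coupling, the largest absolute value of its first $n$ partial sums has expectation $o(n)$, uniformly in the starting gene. We may therefore evaluate these sums at the random index $k_i(n)\le n$. Summing over $i$ finishes the proof. ∎

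### C. The two walls are hit together

The next lemma is needed only in case (ii). Given $\varepsilon_0>0$, call a time *$q$-crowded* if three agents with $1-|x_i|\ge\varepsilon_0$ have $S_i\le q$.

**Lemma 3.** *Fix $N,q,\varepsilon_0$ and $\zeta>0$. For all large $D$, the expected number of $q$-crowded turns before $n$ that contain a modification is at most $\zeta EK+o(n)$.*

*Proof.* Cut time into *gaps*, each ending with the next turn that contains a modification. During a gap the genes are fixed, so the losses of any three agents are the steps of a random walk in $\mathbb Z^3$.

The four affinely independent steps $(1,1,1)$, $(-1,1,1)$, $(1,-1,1)$, $(1,1,-1)$ each have probability at least $(\varepsilon_0/2)^3$. Indeed, such a step occurs when the three choices equal it and the other choices have nonnegative sum. It also occurs when the three choices equal its negative and that sum is negative.

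The standard local bound for a three-dimensional walk gives point probabilities at most $C(\varepsilon_0)u^{-3/2}$ after $u$ steps. So a gap contains a $q'$-crowded time at least $u$ turns after its start with conditional probability at most $C(\varepsilon_0)(Nq')^3u^{-1/2}$.

Choose integers $q=q_0<\dots<q_{N+1}$ so that this bound is at most $\zeta/[N(N+1)]$ for $q'=q_l$ and $u=q_{l+1}-q_l$. Call a gap *exceptional* if any of these $N+1$ events occurs. This has conditional probability at most $\zeta/N$.

Let $D>q_{N+1}$, and let $t\ge D$ be a $q$-crowded turn containing a modification. Then $t_l=t-(q_l-q)$ is $q_l$-crowded, because the three agents cannot have been reset since $t_l$. Any $D$ consecutive turns contain at most $N$ modifications, so one of the intervals $[t_{l+1},t_l)$ contains none. Hence $t$ is among the $D$ turns beginning with the last turn of an exceptional gap. Each exceptional gap accounts for at most $N$ such $t$, and at most $K+1$ gaps begin before $n$. ∎

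**Lemma 4.** *Summing over the blocks $\beta$ before time $n$,*
$$E\sum_\beta|W_+(\beta)-W_-(\beta)|\le C\gamma^4EW+C\mu n/b+o(n).$$

*Proof.* Let $U$ be the weight of the negative marks made at turns $v<n$ with $M(v+1)>2\mu$. We claim that
$$EU\le C\gamma^4EW+o(n).\tag{11}$$

We first deduce the lemma. Put $\phi=(M-2\mu)_+$, and suppose that $\phi$ increases over a block. Apply (7) from the last time in the block at which $M\le2\mu$, or from its start if there is none. The increase is at most the block's contribution to $U$ plus $\operatorname{osc}_\beta\mathcal M$. Since $0\le\phi\le N$, the block increments satisfy
$$\sum_\beta|\Delta_\beta\phi|\le N+2U+2\sum_\beta\operatorname{osc}_\beta\mathcal M .$$
The mirror argument applies to $\bar\phi=(-M-2\mu)_+$. Also $|\Delta_\beta M|\le4\mu+|\Delta_\beta\phi|+|\Delta_\beta\bar\phi|$. The lemma now follows from (7), (9), (11) and Lemma 2.

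To prove (11), let an *excursion* begin when $M>2\mu$ and end when next $M\le\mu$. Every turn counted in $U$ lies in an excursion or immediately precedes one.

Between excursions, either $W_-$ or $\mathcal M$ increases by at least $\mu/2$. Consider the successive stopping times at which $\mathcal M$ has moved by $\mu/4$. Their expected number is at most $CR^2EK/\mu^2$, and every increase of $\mathcal M$ by $\mu/2$ contains one. Thus
$$E(\text{number of excursions})\le CEW/\mu+o(n).\tag{12}$$

During an excursion, Lemma 1(c) gives $h\ge cT$ and $h\ge c\gamma^4$. By (5) there is an absolute $c_1>0$ such that every agent with $x_i\le-1+c_1$ has $E_t\ell_i\le-\theta$, where $\theta=c\gamma^4$. For such an agent, $(1-\theta)^{S_i}$ is a supermartingale until its life or the excursion ends. Hence
$$\Pr(\text{this life ends during the excursion})\le(1-\theta)^{S_i}.\tag{13}$$

*Case (i).* Put $j=\lceil1/\theta\rceil$. Suppose an agent makes a negative mark of index $k$ during an excursion. By (10), the indices $k,\dots,k+j-1$ carry expected weight at most $CR\sqrt j$. The next $j$ genes lie within $(j+1)R\le c_1$ of $-1$. By (13), modification $k+j$ therefore occurs in the same excursion with probability at most $(1-\theta)^j\le e^{-1}$.

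Restart this argument at the first negative mark of index at least $k+j$, and sum the geometric series. The preceding turn adds at most $NR$. The expected contribution per excursion is thus at most $CNR\gamma^{-2}$. Since $NR\le\gamma^6\mu$ in case (i), (12) gives (11).

*Case (ii).* Put $\varepsilon_0=\gamma^4R$, and choose $q$ with $(1-\theta)^q\le1/N$. Consider an excursion beginning at time $t_*\ge1$. The lives whose marks it contributes to $U$ are of four kinds.

1. Lives with $1-|x|<\varepsilon_0$. Over all excursions they contribute at most $R\varepsilon_0EK+o(n)$, as in Lemma 2.
2. Lives beginning during the excursion. Over all excursions they contribute at most $R(1-\theta)^DEK$, by (13).
3. Earlier lives still in progress with $S_i(t_*)\ge q$. By (13), on average at most one of these contributes per excursion.
4. The rest, which have $S_i(t_*-1)\le q$ and $1-|x_i|\ge\varepsilon_0$. There are at most two unless turn $t_*-1$ is $q$-crowded. That turn contains a modification, since $M$ changes.

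An excursion beginning at time $0$ adds at most $NR$ from the initial lives. Apply Lemma 3 with $\zeta=\gamma^4R/N$, and take $d_0$ large enough that also $(1-\theta)^D\le\gamma^4R$. Then
$$EU\le3\gamma^4R^2EK+3R\,E(\text{number of excursions})+o(n).$$
With (12) and Lemma 2, this gives (11). ∎

For each round and scale, define the error
$$\mathcal E_\delta=\sum_{\beta\subset\text{round}}|W_+(\beta)-W_-(\beta)|+2W^{\rm irr}_\delta+W(\text{round})\,\mathbf 1\{\text{not quiet}\},$$
where $W_\delta^{\rm irr}$ is the weight of the round's irregular marks. Put $\mathcal E=\mathcal E_{\delta_1}+\nu^{-1}\sum_\delta\mathcal E_\delta$.

An agent has at most $2\sqrt N/R^2+1$ modifications in a round. By (R1), the $\delta_1$-regular marks of a round weigh at most $CB^2N^{3/2}$. Hence (6) and Lemmas 2 and 4 give
$$\sum_{\rm rounds}E\mathcal E\le C(\gamma^4+B^{-1})EW+C\mu n/b+o(n).\tag{14}$$

### D. Periods of nearly balanced outcomes

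Fix a round $[t_0,t_1)$ and a constant $a>0$. Let $w_0$ be the first time in the round with $V\le V_0$. Let $w_1$ be the first block boundary by which $|H-H(w_0)|$ has reached $aQ$, counting from $w_0$. Set either time equal to $t_1$ if it does not occur earlier. Put $V^*=\max_{[w_0,t_1]}V$ if $w_0<t_1$, and $V^*=0$ otherwise.

**Lemma 5.** *For a suitable absolute constant $a>0$,*
$$EW[w_0,w_1)\le C(EV^*+V_0).$$

*Proof.* Let $g(x)=\sin\pi x$, $f(x)=g(x)/x$ and $G(x)=\cos(\pi x/2)$. Both $f$ and $G$ are comparable to $1-x^2$, and $|g|\le2G$.

Averaging over a free step multiplies $g$ and $G$ by factors $1-O(R^2)$. Both functions are odd about each wall. Reflection of an overshoot $z$ therefore adds $2\sin(\pi z/2)\ge2z$ to $G$ and changes $g$ by at most $2\pi z$. Thus
$$EG(x')-G(x)\ge r(x)-CR^2G(x),$$
$$|Eg(x')-g(x)|\le\pi r(x)+CR^2G(x),\qquad Ef(x')\ge cG(x).$$

On $[w_0,w_1]$ we have $|H-H(w_0)|\le2aQ$. Consider
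$$\Psi=\sum_i\big[f(x_i)S_i+g(x_i)(H-H(w_0))+\kappa QG(x_i)\big].$$
Updating the scores and $H$ changes $\Psi$ by $-\sum_if(x_i)(\sigma_i-x_i)\eta$. By Lemma 1(a), its conditional mean is at least $-C\sqrt V$. Since $QR^2=D$, each ensuing modification has mean effect at least
$$(c-Ca-C\kappa)DG(x)+(\kappa-2\pi a)Qr(x).$$
Choose $\kappa$, and then $a$, small enough that this is at least $\kappa Qr(x)/2$. Optional stopping gives
$$\tfrac12\kappa Q\,EW[w_0,w_1)\le E[\Psi(w_1)-\Psi(w_0)]+C\tau E\sqrt{V^*}.\tag{15}$$

For agent $i$, let $u$ be the later of $w_0$ and the start of the life it holds at $w_1$. In a quiet round, (5) gives $S_i(w_1)\le S_i(u)+4aQ+b$. Either $S_i(u)=D$, or $u=w_0$ and the gene is unchanged. It follows that $\Psi(w_1)-\Psi(w_0)\le CQV^*$.

In any round this difference is at most $CN\tau$. By (6), rounds that are not quiet add at most $Q$ to its expectation. Finally, $\tau\sqrt{V^*}\le Q(V_0+V^*)$. Substitution in (15) proves the lemma. ∎

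### E. Two agents at opposite walls

Let $V_\delta=\sum_i(1-x_i^2)\mathbf 1\{1-|x_i|\le B\delta\}$.

**Lemma 6.** *For every scale $\delta$ and every interval $I$ within a round, possibly random,*
$$W(I)\le4NB\delta+\frac{CB}{\delta Q}\sum_{v\in I}T(v)V_\delta(v)+\mathcal E_\delta .\tag{16}$$
*Moreover,*
$$W[w_1,t_1)\le\frac{CB^2}Q\sum_{v\in[w_0,t_1)}\sqrt{V(v)}+\mathcal E_{\delta_1}.\tag{17}$$

*Proof.* The argument is pathwise, and we may assume that the round is quiet. Let $s$ be the start of $I$. Define the *cost* of a regular mark $(i,k)$ by
$$\mathcal C(i,k)=\sum_{v\in I:\ k-J\le k_i(v)\le k}(1-x_i(v)^2)\,T(v).$$
Exchanging the sums and using (R1), we find
$$\sum_{\text{regular marks}}r(X_i(k))\,\mathcal C(i,k)\le B\delta\sum_{v\in I}T(v)V_\delta(v).\tag{18}$$

Take a positive regular mark $(i,k)$ and a negative regular mark $(j,k')$ in the same block, contained in $I$. Let $t$ be the start of the block. Both agents are modified within it, so $S_i(t),S_j(t)\le b$. By (R2), $k_i(t)\ge k-J/2$ and $k_j(t)\ge k'-J/2$.

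Let $w\in[s,t]$ be the first time at which both $k_i(w)\ge k-J$ and $k_j(w)\ge k'-J$. By regularity, $x_i\ge1/2$ and $x_j\le-1/2$ throughout $[w,t]$.

The quantity $S_i/|x_i|$ falls by $\ell_i/|x_i|$ at each turn and rises by at least $D$ at each reset. For $u\in[w,t]$, therefore,
$$D[k_i(t)-k_i(u)]-2b\le\sum_{u\le v<t}\frac{\ell_i(v)}{|x_i(v)|}.$$
The same holds for $j$. Inserting (5) yields
$$\begin{aligned}D[k_i(t)-k_i(u)]&\le H(t)-H(u)+C\,\mathcal C(i,k)+3b,\\ D[k_j(t)-k_j(u)]&\le H(u)-H(t)+C\,\mathcal C(j,k')+3b.\end{aligned}\tag{19}$$

If $w>s$, one of the inequalities defining $w$ is an equality. For $u=w$, one of the left sides of (19) is then at least $DJ/2\ge\delta^2Q/2$. Adding the two lines cancels $H$. Since $b\le2\gamma\delta^2Q$, we obtain
$$\mathcal C(i,k)+\mathcal C(j,k')\ge c\,\delta^2Q.\tag{20}$$

In each block contained in $I$, match positive against negative regular weight, splitting marks as needed, until one sign is exhausted. Pairs with $w=s$ have $k_i(s)\le k\le k_i(s)+J$, so by (R1) their matched weight is at most $NB\delta$. By (18) and (20), the other pairs have matched weight at most $\frac{CB}{\delta Q}\sum_ITV_\delta$.

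The total weight of these blocks is at most twice the matched weight plus their share of $\mathcal E_\delta$. At most two further blocks meet $I$, and by (R1) and (R2) each has regular weight at most $NB\delta$. This proves (16).

For (17), take $I=[w_0,t_1)$ and $\delta=\delta_1$, and match only in blocks starting at or after $w_1$. If $w=w_0$, the definition of $w_1$ provides $u\in[w,t]$ with $|H(t)-H(u)|\ge aQ/2$. The left sides of (19) are nonnegative, so (20) holds for these pairs too. There are no partial blocks, and $TV_\delta\le\sqrt V$. This proves (17). ∎

### F. Proof of the theorem

Summing geometric series over the scales gives $\sum_\delta B\delta\le1$ and $\sum_\delta V_\delta/\delta\le4BN$. Averaging (16) over the scales therefore gives
$$W(I)\le\frac N\nu\Big(4+\frac{CB^2}Q\sum_{v\in I}T(v)\Big)+\mathcal E .$$
Suppose that $V>V_0$ at every turn of $I$, except possibly the first. Then $\sum_IT\le1+\tau/\sqrt{V_0}\le3Q$, and so
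$$W(I)\le CB^2V_0+\mathcal E .\tag{21}$$

This bounds $W[t_0,w_0)$. It also prevents $V$ from rising far after $w_0$. If $t>w_0$ and $V(t)>V_0$, apply (8) and (21) from the last earlier time with $V\le V_0$. The result is
$$V^*\le CB^2V_0+2\mathcal E+\operatorname{osc}\mathcal V .$$

Lemma 5 bounds the middle part of the round. For the last part, (17) gives
$$W[w_1,t_1)\le CB^2\sqrt{V_0V^*}+\mathcal E\le V^*+CB^4V_0+\mathcal E .$$
Adding the three parts,
$$EW(\text{round})\le CB^4V_0+C\,E\mathcal E+C\,E\operatorname{osc}\mathcal V .$$

Sum over the rounds and use (9), (14) and Lemma 2:
$$EW\le CB^4V_0\,\frac n\tau+C\mu\,\frac nb+C(\gamma^4+B^{-1})EW+o(n).$$
Choose $B$, and then $\Gamma_0$, so that the coefficient of $EW$ on the right is at most $1/2$. By Lemma 2,
$$D\,EK=6Q\,EW+o(n)\le C(\sqrt{V_0}+\gamma\sqrt N)\,n+o(n)\le C\sqrt{V_0}\,n+o(n).$$

The remainder is uniform in the initial state. Hence there is a fixed $n_0$ such that, from every state, the next $n_0$ turns contain on average at most $C\sqrt{V_0}\,n_0/D$ modifications. The strong law for bounded martingale differences gives
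$$\limsup_{n\to\infty}DK/n\le C\sqrt{N/\ln\Gamma}\qquad\text{almost surely}.$$
This is (4), because $L_n([0,1])=Nn/K$. With (1) it gives (3).

By Lemma 1(b) and the same strong law, the long-run averages of $\sqrt V$ and $|M|$ are also at most $C\sqrt{N/\ln\Gamma}$. If a fraction $y$ of the agents have genes in $[\varepsilon,1-\varepsilon]$, then $V\ge2\varepsilon Ny$. Hence $y\le\sqrt y\le\sqrt{V/(2\varepsilon N)}$, which gives (2). The bound on $|M|$ forces the mean gene to tend to $1/2$, so the two limiting peaks have equal mass. ∎

## IV. Summary

We have proved that the genetic model segregates completely in the limit of many agents and small mutations. The proof keeps the feedback between genes and outcomes, and it does not assume that a stationary state exists. For $R\le N^{-\alpha}$ with fixed $\alpha>1/2$, the fraction of cautious agents is $O(1/\sqrt{\ln N})$ for every $d$. The mean lifespan then exceeds the scale $|d|\sqrt N$ reported in Ref. [3] by a factor at least of order $\sqrt{\ln N}$.

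The independence of $P(p)$ from $N$ seen in Ref. [4] is thus not an exact property of the model. A logarithmic dependence would be hard to detect over the population sizes used there, so there is no conflict with those data.

Our constants are not optimized, and the theorem makes no claim for $N=101$ and $R=0.2$. The proof uses reflecting boundaries and equal prizes and fines, so it does not apply to the clustering regime of Refs. [8,9]. It remains open whether segregation becomes complete at fixed $R$, and whether the rate in (3) is sharp.

## References

[1] W. B. Arthur, Am. Econ. Rev. **84**, 406 (1994).

[2] D. Challet and Y.-C. Zhang, Physica A **246**, 407 (1997).

[3] N. F. Johnson, P. M. Hui, R. Jonson and T. S. Lo, Phys. Rev. Lett. **82**, 3360 (1999).

[4] P. M. Hui, T. S. Lo and N. F. Johnson, *Segregation in a competing and evolving population*, arXiv:cond-mat/0003309.

[5] R. D'Hulst and G. J. Rodgers, Physica A **270**, 514 (1999).

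[6] E. Burgos and H. Ceva, Physica A **284**, 489 (2000).

[7] T. S. Lo, P. M. Hui and N. F. Johnson, Phys. Rev. E **62**, 4393 (2000); arXiv:cond-mat/0003379.

[8] S. Hod and E. Nakar, Phys. Rev. Lett. **88**, 238702 (2002).

[9] K. Chen, B.-H. Wang and B. Yuan, Phys. Rev. E **69**, 025102(R) (2004).

[10] E. Burgos, H. Ceva and R. P. J. Perazzo, arXiv:cond-mat/0301518.
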